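\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\fp}{{\bf F}_p}
\newcommand{\cten}{\mathbin{\hat{\otimes}}}
\newcommand{\bA}{\bar{\mathcal{A}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Massey Products with Local Conditions\\ and Ideal Class Groups}
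\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the unramified Iwasawa module of a pro-$p$ extension of a number field, or of its $p$-cyclotomic extension, by Massey products with local conditions. We obtain each graded piece of the augmentation filtration in full, with no hypothesis on the decomposition of primes, and we obtain a presentation of the module itself. We then consider the fields $\Q(\mu_{p^\infty},m^{1/p^\infty})$ for odd $p$. We prove a lower bound on the $\zp$-rank of the unramified Iwasawa module that is quadratic in the number of primes dividing $m$, and we show that it is sharp up to a constant depending only on $p$. If Vandiver's conjecture holds at $p$, we compute all of the graded pieces for infinitely many $m$, with filtrations of arbitrarily large length.
\end{abstract}

\section{Introduction} \label{intro}

\subsection{Unramified Iwasawa modules}

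Let $p$ be a prime and $F$ a number field, totally imaginary if $p=2$. Let $K$ be either $F$ or $F(\mu_{p^\infty})$. Let $L/K$ be a pro-$p$ extension with Galois group $G$, unramified outside a finite set $S$ of finite primes of $F$ that contains those above $p$. We write $\mc{Z}_L$ for the Galois group of the maximal unramified abelian pro-$p$ extension of $L$. It is the inverse limit of the $p$-class groups of the number fields in $L$. We write $\mc{A}_L$ for its quotient by the decomposition groups above $S$. If $I$ is the augmentation ideal of $\Omega=\zp[[G]]$, then each compact $\Omega$-module $M$ has graded pieces
$$
 \gr^k M = I^kM/I^{k+1}M.
$$
The problem we consider is to describe $\gr^k\mc{Z}_L$ and $\gr^k\mc{A}_L$ by operations in the Galois cohomology of $K$.

For $K=F(\mu_{p^\infty})$ and $G\cong\zp$, Sharifi \cite[Theorem 6.3]{sh} did this for a ``decomposition-free'' quotient $\mc{Q}^{(k)}$ of $\gr^k\mc{A}_L$. Up to a twist, $\mc{Q}^{(k)}$ is the image of $\mc{A}_L$ in $\mc{A}_K$ modulo a group of $(k+1)$-fold Massey products. It is all of $\gr^k\mc{A}_L$ if at most one prime fails to split completely in $L/K$. Lam, Liu, Sharifi, Wake, and Wang \cite{llsww} later treated finitely generated $G$, with the second Iwasawa cohomology group in place of $\mc{A}_L$. They identified its graded pieces with cokernels of generalized Bockstein maps and expressed these maps by Massey products for several families of groups. Using this, Sharifi \cite{sh-rec} placed $\gr^k\mc{A}_L$ in a six-term exact sequence when $G\cong\zp$. In general, $\mc{A}_L$ is only a submodule of the Iwasawa cohomology group and only a quotient of $\mc{Z}_L$, and the three modules have different graded pieces.

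We show that Massey products give the whole of $\gr^k\mc{Z}_L$ and $\gr^k\mc{A}_L$ once their defining systems are equipped with local conditions. Let $\mf{X}_K$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S$. The following is contained in Theorem \ref{cyclic}.

\begin{thmA}
Suppose that $G\cong\zp$, and let $\mf{X}_{L/K}$ be the kernel of $\mf{X}_K\to G$. Let $X$ be either $\mc{Z}_L$ or $\mc{A}_L$. For every $k\ge0$, there is a canonical isomorphism
$$
 \gr^k X \cong (\mf{X}_{L/K}/\mc{P}^{(k)})\otimes_{\zp}G^{\otimes k},
$$
where $\mc{P}^{(k)}$ is the group of $(k+1)$-fold Massey products with the local conditions attached to $X$. It is $\Gal(K/F)$-equivariant if $L/F$ is Galois.
\end{thmA}

Dividing by decomposition groups recovers Sharifi's theorem. Theorem A still has two limitations: $G$ is procyclic, and only the graded module is described. Our main result (Theorem \ref{mainthm}) removes both. It uses a complex with homology groups $\mc{H}_1$ and $\mc{H}_2$, which agree with $H^2(K,\zp(1))$ and the group of $S$-units $H^1(K,\zp(1))$ up to terms that involve only $G$ and local Galois groups. (Here cohomology is $S$-ramified, and it is Iwasawa cohomology if $K$ is infinite.)

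\begin{thmB}
Let $G$ be arbitrary, and let $X$ be either $\mc{Z}_L$ or $\mc{A}_L$. For every $k\ge0$, there is a canonical isomorphism
$$
 \gr^kX\cong(\gr^k\Omega\cten\mc{H}_1)/\mc{M}^{(k)},
$$
where $\mc{M}^{(k)}$ is the group of Massey products of $k$ copies of the character $G\to I/I^2$ with elements of $\mc{H}_2$. Moreover, $X$ itself is the cokernel of an explicit map of pro-free $\Omega$-modules, a generating series for these Massey products.
\end{thmB}

\subsection{Local conditions}

Let us describe the products in Theorem A when $K=F$. Let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\infty$, and let $\chi\colon G_{F,S}\to\zp$ be a surjective character that defines $L$. A proper defining system for the $(k+1)$-fold product $(\chi,\ldots,\chi,b)$, as in \cite{llsww}, amounts to $1$-cochains $f_0,\ldots,f_{k-1}$ with values in $\zp(1)$ such that $f_0$ represents $b$ and
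\begin{equation} \label{system}
 df_j+\sum_{i<j}\binom{\chi}{j-i}\cup f_i=0.
\end{equation}
The Massey product is the class of $\nu=\sum_{i<k}\binom{\chi}{k-i}\cup f_i$.

We add the following data. For each $v\in S$, we continue the restrictions of $f_0,\ldots,f_{k-1}$ to an infinite sequence $u_{v,0},u_{v,1},\ldots$ of local cochains satisfying \eqref{system}. By Shapiro's lemma and Kummer theory, such a sequence represents a norm compatible system in the completions above $v$ of the layers of $L$. If $X=\mc{Z}_L$, we require this to be a system of units. The cochain $-u_{v,k}$ trivializes $\nu$ at $v$, so we obtain a class
$$
 (\nu,(-u_{v,k})_{v\in S})\in H^2_c(G_{F,S},\zp(1))\cong\mf{X}_F.
$$
These classes form $\mc{P}^{(k)}$. Such a class can be nonzero although the class of $\nu$ vanishes, and this is how the decomposition groups enter.

Sections \ref{homology}--\ref{iwasawa} contain the proofs of Theorems A and B. The treatment of Massey products as connecting maps comes from \cite{llsww}, and the use of cones for local conditions follows Nekov\'a\v{r} \cite{nek}. The presentation comes from the homological perturbation method (see \cite{gug}). Presentations by series of Milnor invariants were used for class groups of cyclic fields by Hillman, Matei, and Morishita \cite{hmm}.

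\subsection{Kummer extensions of cyclotomic fields}

The part of $\gr^k\mc{Z}_L$ that $\mc{Q}^{(k)}$ omits is large in the most familiar noncommutative towers. In Sections \ref{kummer} and \ref{examples}, we bound it from below and compute it in examples. By the rank of a $\zp$-module $M$, we mean the dimension of $M\otimes\Q_p$.

\begin{thmC}
Let $p$ be odd, $r=(p-1)/2$, $K=\Q(\mu_{p^\infty})$, and $L=K(m^{1/p^\infty})$ for an integer $m>1$. Let $s$ be the number of primes of $\Q(\mu_p)$ that divide $m$ but not $p$.
\begin{enumerate}
\item[a.] We have $\rank\gr^{k-1}\mc{Z}_L\ge s-1-kr$ for all $k\ge1$.
\item[b.] There is a constant $c_p$ with the following property. For every even $n\ge2c_p$, there are infinitely many squarefree $m$ with $s=nr+1$ such that $\mc{Z}_L$ is finitely generated over $\zp$, of rank at most $c_p+\sum_{k=1}^n(s-1-kr)$.
\item[c.] Suppose that Vandiver's conjecture holds at $p$, and let $\lambda=\rank\mc{A}_K$. For every even $n\ge2$, there are infinitely many squarefree $m$ with $s=nr+1$ such that $I^n\mc{Z}_L=0$ and
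$$
 \gr^{k-1}\mc{Z}_L\cong
 \begin{cases}
 \zp^{\lambda+(n-1)r}\oplus\zp/p\zp & \text{if } k=1,\\
 \zp^{(n-k)r}\oplus\zp/kp\zp & \text{if } 2\le k\le n.
 \end{cases}
$$
The kernel of $\mc{Z}_L\to\mc{A}_L$ is then isomorphic to $\zp/p^nn!\,\zp$.
\end{enumerate}
\end{thmC}

In part c, the groups $\mc{Q}^{(k)}$ vanish for all $k\ge1$. The hypothesis of part c holds for regular primes and for all $p<2^{31}$ \cite{hho}. Li, Ouyang, Xu, and Zhang \cite{loxz} studied these towers for certain prime values of $m$, for which their results give $\mc{Z}_L=0$ or, with $p=3$, $\mc{Z}_L\cong\Z/3\Z$. They raised the case of several prime factors.

Venjakob \cite{ven} asked whether $\mc{Z}_L$ is pseudo-null over Kummer towers. This can fail for CM extensions \cite{hs}. Part b gives a positive answer for infinitely many $m$ at every odd prime. We do not settle the question for all $m$.

\section{Relative homology} \label{homology}

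In this section, we construct a complex whose lowest homology group is the module we wish to study. Modules are compact, maps are continuous, and submodules such as $I^kM$ are understood to be closed. Unlabelled tensor products are over $\zp$. Recall that a torsion-free compact $\zp$-module is a product of copies of $\zp$, so is projective.

Let $\Pi$ be a profinite group with a pro-$p$ quotient $G=\Pi/N$, and define $\Omega$ and $I$ as before. Suppose that we are given finitely many homomorphisms $D_v\to\Pi$ of profinite groups, together with closed normal subgroups $N_v$ of $D_v$ that map into $N$. Set $G_v=D_v/N_v$. The map $G_v\to G$ need not be injective. Writing $N^{\rm ab}$ for the maximal abelian pro-$p$ quotient of $N$, we let $X$ be the quotient of $N^{\rm ab}$ by the $\Omega$-submodule generated by the images of the $N_v$.

Let $M$ be a right $\Omega$-module, and let $H$ be a profinite group with a homomorphism to $G$. The chain complex $C(H,M)$ has terms $M\cten\zp[[H^n]]$, and its differential takes $x[h_1|\cdots|h_n]$ to
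$$
 xh_1[h_2|\cdots|h_n]+\sum_{i=1}^{n-1}(-1)^ix[h_1|\cdots|h_ih_{i+1}|\cdots|h_n]+(-1)^nx[h_1|\cdots|h_{n-1}].
$$
Let $B(\Pi,M)$ and $B(D_v,M)$ be the kernels of the surjections
$$
 C(\Pi,M)\to C(G,M)\quad\text{and}\quad C(D_v,M)\to C(G_v,M).
$$
We define $\mc{C}(M)$ to be the cone of $\iota\colon\bigoplus_vB(D_v,M)\to B(\Pi,M)$. That is,
$$
 \mc{C}_n(M)=B_n(\Pi,M)\oplus\bigoplus_vB_{n-1}(D_v,M),
$$
with differential $\partial_M(x,y)=(\partial x+\iota y,-\partial y)$. Let $\mc{H}_n(M)$ be its homology. We omit $M$ from the notation if $M=\zp$. Since $\mc{C}_n$ is torsion-free and $\mc{C}_n(M)=M\cten\mc{C}_n$, the functor $M\mapsto\mc{C}(M)$ is exact.

\begin{proposition} \label{descent}
We have $\mc{C}_n(M)=0$ for $n\le0$, and there is a natural isomorphism $\mc{H}_1(M)\cong M\cten_\Omega X$. For $M=\Omega$, it is an isomorphism of left $\Omega$-modules.
\end{proposition}

\begin{proof}
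The complexes $B$ vanish in degree $0$, which gives the first statement. The groups $H_n(G,\Omega)$ vanish for $n\ge1$, so Shapiro's lemma gives
$$
 H_1(B(\Pi,\Omega))\cong H_1(\Pi,\Omega)\cong N^{\rm ab}.
$$
Here $\tau\in N$ corresponds to $[\tau]-[1]$, and left multiplication by $G$ corresponds to conjugation. Now $B(\Pi,M)=M\cten_\Omega B(\Pi,\Omega)$, and its first homology group is a cokernel. Therefore $H_1(B(\Pi,M))\cong M\cten_\Omega N^{\rm ab}$. The same argument applies to each $D_v$, compatibly with $\iota$. The homology sequence of the cone thus reads
$$
 \bigoplus_vM\cten_{\zp[[G_v]]}N_v^{\rm ab}\to M\cten_\Omega N^{\rm ab}\to\mc{H}_1(M)\to0,
$$
and the cokernel of the first map is $M\cten_\Omega X$.
\end{proof}

Let $H_n(\Pi,\{D_v\};M)$ be the homology of the cone of $\bigoplus_vC(D_v,M)\to C(\Pi,M)$, and define $H_n(G,\{G_v\};M)$ in the same way. By construction, we have a long exact sequence
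\begin{equation} \label{relative}
 \cdots\to\mc{H}_n(M)\to H_n(\Pi,\{D_v\};M)\to H_n(G,\{G_v\};M)\to\mc{H}_{n-1}(M)\to\cdots.
\end{equation}

\section{Massey products} \label{massey}

Cochains on $G$ act on our complexes by cap product. For a continuous family of $\zp$-linear maps $\kappa(g)\colon M\to M'$ with $g\in G$, set
$$
 \kappa\cap x[h_1|\cdots|h_n]=\kappa(h_1)(x)[h_2|\cdots|h_n].
$$
This preserves the subcomplexes $B$, and on $\mc{C}(M)$ we set $\kappa\cap(x,y)=(\kappa\cap x,-\kappa\cap y)$. Let $\theta$ be cap product with the family of right multiplications by $g-1$. Then
\begin{equation} \label{twist}
 \partial_M=\partial+\theta,
\end{equation}
where from now on $\partial$ is the differential of $\mc{C}$, extended linearly to $M\cten\mc{C}$.

Let $\chi\colon G\to I/I^2$ be the homomorphism $g\mapsto g-1$, and let $k\ge1$. A {\em defining system} for the $(k+1)$-fold product $(\chi,\ldots,\chi,b)$ with $b\in\mc{H}_2$ is a cycle $c\in\mc{C}_2(\Omega/I^k)$ whose reduction modulo $I$ represents $b$. If $\tilde c$ lifts $c$ modulo $I^{k+1}$, then the {\em Massey product} for this system is the class of $(\partial+\theta)\tilde c$ in
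$$
 \mc{H}_1(\gr^k\Omega)=\gr^k\Omega\cten\mc{H}_1.
$$
Let $\mc{M}^{(k)}$ be the group of all such classes, and set $\mc{M}^{(0)}=0$.

To see the usual formulas, suppose that $\gr^i\Omega$ is torsion-free for $i<k$, as is the case for $G=\zp^d$. Split $\Omega/I^{k+1}$ as the sum of its graded pieces. Right multiplication by $g$ is then a unipotent block matrix with entries $\kappa_{i,j}(g)\colon\gr^i\Omega\to\gr^j\Omega$, where $\kappa_{i,i+1}$ is multiplication by $\chi$. By \eqref{twist}, a defining system is a sequence $c_0,\ldots,c_{k-1}$ with
$$
 \partial c_j+\sum_{i<j}\kappa_{i,j}\cap c_i=0,
$$
and the product is the class of $\sum_{i<k}\kappa_{i,k}\cap c_i$. This is a matric Massey product as in \cite{may}, with the part of the defining system that involves only $\chi$ held fixed. The definition above does not require a splitting.

\begin{proposition} \label{graded}
Identify $\mc{H}_1$ with $X/IX$ by Proposition \ref{descent}. For every $k\ge0$, the kernel of the multiplication map $\gr^k\Omega\cten\mc{H}_1\twoheadrightarrow\gr^kX$ is $\mc{M}^{(k)}$.
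\end{proposition}

\begin{proof}
By Proposition \ref{descent}, the homology sequence of $0\to\gr^k\Omega\to\Omega/I^{k+1}\to\Omega/I^k\to0$ ends in
$$
 \mc{H}_2(\Omega/I^k)\to\gr^k\Omega\cten\mc{H}_1\to X/I^{k+1}X\to X/I^kX\to0.
$$
The first map has image $\mc{M}^{(k)}$, and the second is multiplication.
\end{proof}

To recover $X$ itself, we must choose defining systems coherently. The following lemma allows this.

\begin{lemma} \label{minimal}
There are decompositions $\mc{C}_n=\mc{F}_n\oplus J_n\oplus\partial J_{n+1}$ such that $\partial$ is injective on $J_n$ and $\partial\mc{F}_n\subseteq p\mc{F}_{n-1}$. In particular, $\mc{F}_n/p\mc{F}_n\cong\mc{H}_n(\fp)$.
\end{lemma}

\begin{proof}
Choose a closed complement to the cycles in $\mc{C}_n/p\mc{C}_n$, and lift it to a direct summand $J_n$ of $\mc{C}_n$. The map $J_n\oplus J_{n+1}\to\mc{C}_n$ given by $(x,y)\mapsto x+\partial y$ is injective modulo $p$, so it has a retraction. Let $\rho\colon\mc{C}_n\to J_{n+1}$ be the second component of a retraction. Then $\partial\rho+\rho\partial$ is a projection of complexes onto $J\oplus\partial J$, and we let $\mc{F}$ be its kernel. All boundaries modulo $p$ lie in the image of $\partial J$, so $\partial$ vanishes on $\mc{F}/p\mc{F}$.
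\end{proof}

As $\mc{C}_0=0$, we have $\mc{C}_1=\mc{F}_1\oplus\partial J_2$. Define $\pi\colon\mc{C}_1\to\mc{F}_1$ and $h\colon\mc{C}_1\to J_2$ by $z=\pi z+\partial hz$, and extend them $\Omega$-linearly. For $k\ge1$, let
$$
 m_k=(-1)^{k-1}\pi(\theta h)^{k-1}\theta\colon\ \Omega\cten\mc{F}_2\to I^k\cten\mc{F}_1.
$$
Thus $m_k$ takes $k$ cap products in succession, with $h$ choosing a bounding chain after each but the last. Since $G$ is pro-$p$, the ideals $I^k$ tend to zero. Hence the {\em Massey series}
$$
 {\bf m}=\partial+m_1+m_2+\cdots
$$
converges.

\begin{theorem} \label{presentation}
There is an exact sequence of $\Omega$-modules
$$
 \Omega\cten\mc{F}_2\xrightarrow{\bf m}\Omega\cten\mc{F}_1\to X\to0.
$$
The group $\mc{M}^{(k)}$ consists of the classes in $\gr^k\Omega\cten\mc{H}_1$ of those values of ${\bf m}$ that lie in $I^k\cten\mc{F}_1$.
\end{theorem}

\begin{proof}
By Proposition \ref{descent}, $X$ is the cokernel of $\partial_\Omega=\partial+\theta$ on $\Omega\cten\mc{C}_2$. By Nakayama's lemma,
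$$
 \Omega\cten\mc{C}_2=\Omega\cten(\mc{F}_2\oplus J_2)+\partial_\Omega(\Omega\cten J_3).
$$
Restricting $\partial_\Omega$ to $\Omega\cten(\mc{F}_2\oplus J_2)$ therefore does not change its image.

The endomorphism $U=1+\theta h$ of $\Omega\cten\mc{C}_1$ has inverse $\sum_{j\ge0}(-\theta h)^j$. On $\Omega\cten J_2$, we have $\partial_\Omega=U\partial$. Thus $\pi U^{-1}$ is a surjection onto $\Omega\cten\mc{F}_1$ with kernel $\partial_\Omega(\Omega\cten J_2)$, and it is the identity on $\Omega\cten\mc{F}_1$. On $\Omega\cten\mc{F}_2$, we have
$$
 \pi U^{-1}\partial_\Omega=\partial+\pi U^{-1}\theta={\bf m}.
$$
This proves exactness. It follows that the classes in the second statement form the kernel of $\gr^k\Omega\cten\mc{H}_1\to\gr^kX$, and we conclude by Proposition \ref{graded}.
\end{proof}

\section{Class groups} \label{classgroups}

Let $F$ and $S$ be as in the introduction, and write $G_{F,S}=\Gal(F_S/F)$. We now allow $K$ to be any extension of $F$ in $F_S$ for which the set $S_K$ of primes above $S$ is finite. Let $L/K$ be any pro-$p$ extension in $F_S$, and fix a subset $\Sigma$ of $S_K$.

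We apply Section \ref{homology} with $\Pi=\Gal(F_S/K)$ and $N=\Gal(F_S/L)$. For $v\in S_K$, let $D_v$ be a decomposition group at $v$ in the absolute Galois group of $K$. Let $N_v$ be the kernel of $D_v\to G$ if $v\in\Sigma$, and the inertia subgroup of this kernel otherwise. Then $X$ is the Galois group of the maximal unramified abelian pro-$p$ extension of $L$ in which the primes above $\Sigma$ split completely. In particular, $X=\mc{Z}_L$ for $\Sigma=\varnothing$, and $X=\mc{A}_L$ for $\Sigma=S_K$.

We relate $\mc{H}_n$ to Galois cohomology. For a right $\Omega$-module $M$, let
$$
 M^\sharp=M\cten_{\zp[[\Pi]]}\zp[[G_{F,S}]],
$$
on which $g\in G_{F,S}$ acts by right multiplication by $g^{-1}$. Let $C(K,M(1))$ be the continuous cochain complex of $G_{F,S}$ with coefficients in $M^\sharp(1)$. Let $C_l(K,M(1))$ be the sum of the corresponding local complexes at the primes in $S$. Set $C_c^i=C^i\oplus C_l^{i-1}$, with differential $d(x,y)=(dx,\loc x-dy)$. These complexes are exact in $M$, and we denote their cohomology by $H^i$, $H^i_l$, and $H^i_c$. For $M=\zp$ and $M=\Omega$, we obtain the inverse limits under corestriction of cohomology with $\zp(1)$-coefficients over the number fields in $K$ and $L$, respectively.

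Tate and Poitou-Tate duality for compact modules (\cite[Theorem 4.2.6]{lim}; see also \cite[Section 2.2]{sh-rec}), combined with Shapiro's lemma, give natural isomorphisms
\begin{equation} \label{duality}
\begin{gathered}
 H^i_l(K,M(1))\cong\bigoplus_{v\in S_K}H_{2-i}(D_v,M),\qquad H^i_c(K,M(1))\cong H_{3-i}(\Pi,M),\\
 H^i(K,M(1))\cong H_{3-i}(\Pi,\{D_v\};M).
\end{gathered}
\end{equation}
Up to sign, they respect connecting maps and the exact sequences of the cones. Hence \eqref{relative} becomes
\begin{multline} \label{units}
 H_3(G,\{G_v\};M)\to\mc{H}_2(M)\to H^1(K,M(1))\to H_2(G,\{G_v\};M)\\
 \to\mc{H}_1(M)\to H^2(K,M(1))\to H_1(G,\{G_v\};M)\to0.
\end{multline}
These maps take our Massey products, up to sign, to values of the generalized Bockstein maps of \cite{llsww}.

\begin{theorem} \label{mainthm}
For any $K$, $L$, and $\Sigma$ as above, the $\Omega$-module $X$ is isomorphic to the cokernel of the Massey series ${\bf m}$, and there are canonical isomorphisms
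$$
 (\gr^k\Omega\cten\mc{H}_1)/\mc{M}^{(k)}\xrightarrow{\sim}\gr^kX
$$
for all $k\ge0$. If $K/F$ and $L/F$ are Galois and $\Sigma$ is stable under $\Gal(K/F)$, then the latter are $\Gal(K/F)$-equivariant for the conjugation actions on $\gr^k\Omega$, $\mc{H}_1=X/IX$, and $\gr^kX$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{presentation} and Proposition \ref{graded}. The isomorphisms are induced by multiplication, which commutes with conjugation.
\end{proof}

\begin{remark}
If $K$ is a number field and $G$ is finite or a $p$-adic Lie group, then $\mc{H}_1(\fp)$ and $\mc{H}_2(\fp)$ are finite by \eqref{units}, so ${\bf m}$ is a finite matrix. If $G$ is also abelian, the minors of ${\bf m}$ generate all of the Fitting ideals of $X$.
\end{remark}

\section{Iwasawa theory} \label{iwasawa}

We now suppose that $G\cong\zp$ and express the result by Galois cochains alone. Let $\sigma$ generate $G$, and set $T=\sigma-1$ and $\Omega_k=\Omega/T^k\Omega$. By \eqref{duality}, we have $H^2_c(K,\zp(1))=\mf{X}_K$ and $H^2_c(K,\Omega(1))=\mf{X}_L$.

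The group $H^1_l(K,\Omega(1))$ consists of the norm compatible systems in the $p$-completed multiplicative groups of the completions above $S$ of the number fields in $L$. Let $\mc{W}$ be the submodule of systems that are units at the primes not above $\Sigma$. By local class field theory, $X$ is the cokernel of $\mc{W}\to\mf{X}_L$.

For $k\ge0$, a {\em defining system with local conditions} is a pair of $1$-cocycles
$$
 f\in C^1(K,\Omega_k(1)),\qquad u\in C^1_l(K,\Omega(1))
$$
such that the class of $u$ lies in $\mc{W}$ and $\loc f=u\bmod T^k$. Lift $f$ to a cochain $\tilde f$ modulo $T^{k+1}$. In $C^2_c(K,\Omega_{k+1}(1))$, we have
\begin{equation} \label{product}
 (d\tilde f,\loc\tilde f-u)=T^kz
\end{equation}
for a unique cocycle $z\in C_c^2(K,\zp(1))$. Its class in $\mf{X}_K$ is independent of $\tilde f$. We call it the $(k+1)$-fold Massey product of the system, and we let $\mc{P}^{(k)}$ be the group of all such products. For $K=F$, expanding in powers of $T$ gives the formulas of the introduction, with $\chi(\sigma)=-1$.

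\begin{theorem} \label{cyclic}
For every $k\ge0$, the group $\mc{P}^{(k)}$ is contained in $\mf{X}_{L/K}$, and there is a canonical isomorphism
$$
 (\mf{X}_{L/K}/\mc{P}^{(k)})\otimes G^{\otimes k}\xrightarrow{\sim}\gr^kX.
$$
It is equivariant under the same conditions as in Theorem \ref{mainthm}.
\end{theorem}

\begin{proof}
We claim that the class of a cocycle $z$ lies in $\mc{P}^{(k)}$ if and only if the class of $T^kz$ in $H^2_c(K,\Omega_{k+1}(1))$ lies in the image of $\mc{W}$. The left side of \eqref{product} is $d(\tilde f,0)-(0,u)$, which proves one direction. Conversely, suppose that $T^kz=d(\tilde f,y)-(0,u)$, with the class of $u$ in $\mc{W}$. Lift $y$ to $C^0_l(K,\Omega(1))$ and add its coboundary to $u$. Then \eqref{product} holds, and its reduction modulo $T^k$ says that $(\tilde f\bmod T^k,u)$ is a defining system.

Since $H_2(G,M)=0$ and $H_1(G,M)\cong M[T]$, the Hochschild-Serre spectral sequence and \eqref{duality} give an exact sequence, natural in $M$:
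\begin{equation} \label{HS}
 0\to M\cten_\Omega\mf{X}_L\to H^2_c(K,M(1))\to M[T]\to0.
\end{equation}
For $M=\zp$, it shows that $\mf{X}_{L/K}=\mf{X}_L/T\mf{X}_L$. For $M=\Omega_{k+1}$, the image of $\mc{W}$ lies in the left-hand term, with quotient $X/T^{k+1}X$. The map $T^k\colon\zp\to\Omega_{k+1}$ is injective on the right-hand terms. By the claim, $\mc{P}^{(k)}$ is therefore contained in $\mf{X}_{L/K}$ and is the kernel of the surjection
$$
 T^k\colon\mf{X}_L/T\mf{X}_L\to\gr^kX.
$$
The map $x\otimes\sigma^{\otimes k}\mapsto T^kx$ is independent of $\sigma$ and commutes with conjugation.
\end{proof}

\begin{remark}
Take $K=F(\mu_{p^\infty})$ and $X=\mc{A}_L$. Let $\mc{D}$ be the kernel of $\mf{X}_{L/K}\to\mc{A}_K$. By \cite[Lemma 6.2]{sh}, $\mc{Q}^{(k)}$ is the quotient of $\gr^k\mc{A}_L$ by the image of $\mc{D}\otimes G^{\otimes k}$. The proof shows that $\mc{P}^{(k)}$ and $\mc{A}_L[T^k]$ have the same image in $\mc{A}_K$, which is Sharifi's group of Massey products by \cite[Lemma 6.1]{sh}. Thus we recover \cite[Theorem 6.3]{sh}, and we find that the kernel of $\gr^k\mc{A}_L\to\mc{Q}^{(k)}$ is $(\mc{D}/(\mc{D}\cap\mc{P}^{(k)}))\otimes G^{\otimes k}$.
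\end{remark}

\section{Kummer extensions} \label{kummer}

From now on, $p$ is odd, $K=F(\mu_{p^\infty})$, and $L=K(a^{1/p^\infty})$, where $a\in F^\times$ is not a root of unity. Let $S$ consist of the primes above $p$ and the primes $v$ with $v(a)\ne0$. Each prime in $S_K$ has open decomposition group in $G\cong\zp(1)$, since $a$ has infinite order in the $p$-completion of $F_v^\times$. Write $\Gal(K/F)=\Delta\times\Gamma$ with $\Gamma\cong\zp$, and set $\Lambda=\zp[[\Gamma]]$. Let $\epsilon_i\in\zp[\Delta]$ be the idempotent for the $i$th power of the Teichm\"uller character.

Set
$$
 Y=H^2(K,\Omega(1)),\qquad Y_0=H^2(K,\zp(1)),\qquad\mc{U}=H^1(K,\zp(1)).
$$
The functor $H^2$ is right exact, so $H^2(K,\Omega_k(1))=Y/T^kY$. By \eqref{duality}, we have an exact sequence
\begin{equation} \label{brauer}
 0\to\mc{A}_L\to Y\to\bigoplus_{w\in S_L}\zp\to\zp\to0,
\end{equation}
and similarly for $\mc{A}_K$ and $Y_0$. In particular, $Y_0$ is a finitely generated torsion $\Lambda$-module. The $\Lambda$-module $\mc{U}$ is finitely generated with torsion submodule $\zp(1)$ (see \cite[Theorem 11.3.11]{nsw}). By the global Euler characteristic formula, $\epsilon_j\mc{U}$ has $\Lambda$-rank $r_1+r_2$ for even $j$ and $r_2$ for odd $j$, where $F$ has $r_1$ real and $r_2$ complex places.

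Let $\Psi_k\colon H^1(K,\Omega_k(1))\to Y_0$ be the connecting map for
$$
 0\to\zp\xrightarrow{T^k}\Omega_{k+1}\to\Omega_k\to0.
$$
Its image $P_k$ is the group of Massey products without local conditions, and $\gr^kY\cong(Y_0/P_k)(k)$ by the long exact sequence, as in \cite{llsww}. For $k\ge1$, let $\mc{U}_k$ be the image of $H^1(K,\Omega_k(1))$ in $\mc{U}$. The kernel of this reduction map is the image of $H^1(K,\Omega_{k-1}(1))$ under $T$, and $\Psi_k\circ T=\Psi_{k-1}$. The kernel of $\Psi_k$ has image $\mc{U}_{k+1}$. So $\Psi_k$ induces a Galois-equivariant isomorphism
\begin{equation} \label{jump}
 \mc{U}_k/\mc{U}_{k+1}\xrightarrow{\sim}(P_k/P_{k-1})(k).
\end{equation}
We write $e(M)$ for the rank of the $\Gal(K/F)$-coinvariants of a module $M$.

\begin{proposition} \label{lower}
For all $k\ge1$, we have
$$
 \rank\gr^{k-1}\mc{A}_L\ge\rank\gr^kY\ge e(Y_0/P_k)\ge|S|-2-kr_2-\lfloor k/2\rfloor r_1.
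$$
\end{proposition}

\begin{proof}
The coinvariants of $Y_0$ are $H^2(G_{F,S},\zp(1))$, so $e(Y_0)=|S|-1$. Let $t_j=\mc{U}_j\cap\zp(1)$. After inverting $p$, the module $\epsilon_j(\mc{U}_j/t_j)$ is free over the principal ideal domain $\Lambda[1/p]$. By \eqref{jump} and the right exactness of coinvariants,
$$
 e(P_j/P_{j-1})\le\rank_\Lambda\epsilon_j\mc{U}+\rank(t_j/t_{j+1}).
$$
The ranks of the $t_j/t_{j+1}$ sum to at most $1$, so summing over $j\le k$ gives the last inequality. The middle one is clear.

For the first, let $A'\subseteq Y'$ be the localizations of $\mc{A}_L\subseteq Y$ at the prime ideal $T\Omega$. By \eqref{brauer}, we have $TY'\subseteq A'$. Multiplication by $T$ maps $T^{k-1}A'/T^kY'$ onto $T^kA'/T^{k+1}Y'$. Adding the dimension of $T^kY'/T^kA'$ to the dimensions of these two spaces gives $\dim\gr^{k-1}A'\ge\dim\gr^kY'$.
\end{proof}

Since $\mc{Z}_L$ surjects onto $\mc{A}_L$, the case $F=\Q(\mu_p)$ gives part a of Theorem C. The case $F=\Q$ shows that $\rank\mc{Z}_L\ge(w-1)^2$ if $m$ has $w\ge1$ prime factors other than $p$.

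For upper bounds, we must produce nonzero Massey products of every length. We obtain them recursively from cup products over $F$. Assume that $\mu_p\subset F$, let $\zeta$ generate the $p$-power roots of unity in $F$, and assume that $\zeta$ and $a$ are independent in $F^\times/F^{\times p}$. Fix an isomorphism $\mu_p\cong\fp$, and let $\chi_b$ be the $\fp$-valued Kummer character of $b\in F^\times$. Choose $\sigma\in G$ and $\gamma\in\Gal(L/F)$ with $\chi_a(\sigma)=\chi_\zeta(\gamma)=1$ and $\chi_a(\gamma)=0$. Set $y=\gamma-1$ and $\mc{O}=\fp[[y]]$, and let
$$
 H=H^1(G_{F,S},\mu_p),\qquad V=H^2(G_{F,S},\mu_p).
$$
Define $\alpha,\beta\colon H\to V$ by $\alpha(u)=u\cup\chi_a$ and $\beta(u)=u\cup\chi_\zeta$.

Let $\bar Y=Y/pY$ and $\bar Y_0=Y_0/pY_0=H^2(G_{F,S},\mc{O}(1))$, so that $V=\bar Y_0/y\bar Y_0$. The sequence $0\to\mc{O}\xrightarrow{y}\mc{O}\to\fp\to0$ gives a surjection $\delta\colon H\to\bar Y_0[y]$. Let $\bar P_k$ be the image of $\bar Y[T^k]$ in $\bar Y_0$, and let $V_k$ be its image in $V$. Then $\gr^k\bar Y\cong\bar Y_0/\bar P_k$.

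\begin{lemma} \label{recursion}
Let $u\in H$ and $k\ge0$. The image of $\delta u$ in $V$ is $\beta(u)$. If $\delta u\in\bar P_k$, then $\alpha(u)\in V_{k+1}$.
\end{lemma}

\begin{proof}
Let $R=\fp[[\Gal(L/F)]]$, with maximal ideal $\mf{m}=yR+TR$. Then $\bar Y=H^2(G_{F,S},R(1))$. Consider the image of $u$ in $H^2(G_{F,S},\mf{m}(1))$ under the connecting map for $0\to\mf{m}\to R\to\fp\to0$. By right exactness, it lifts along $(y,T)\colon R^2\to\mf{m}$ to a pair $(z,x)\in\bar Y^2$, and we have $yz+Tx=0$. Passing to $\mf{m}/TR=y\mc{O}$ shows that $z$ has image $\delta u$ in $\bar Y_0$. In $\mf{m}/\mf{m}^2$, we have $g^{-1}-1=-\chi_\zeta(g)y-\chi_a(g)T$. Hence $z$ and $x$ have images $-\chi_\zeta\cup u=\beta(u)$ and $-\chi_a\cup u=\alpha(u)$ in $V$.

If $\delta u\in\bar P_k$, write $z=z_0+Tz_1$ with $T^kz_0=0$. Conjugation by $\gamma$ multiplies $T$ by an element of $1+\mf{m}$. Thus $\bar Y[T^k]$ is stable under $y$, and $yT=Ty'$ for some $y'\in\mf{m}$. From $T(x+y'z_1)=-yz_0$, we see that $x+y'z_1$ is killed by $T^{k+1}$. Its image in $V$ is $\alpha(u)$.
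\end{proof}

\section{Examples} \label{examples}

In this section, we take $F=\Q(\mu_p)$ and let $a=m$ be an integer to be constructed. We set $r=(p-1)/2$ and let $\mf{p}$ be the prime of $F$ above $p$. Since $L/\Q$ is Galois, $\Gal(F/\Q)$ acts on $Y_0$, $\mc{U}$, $H$, and $V$, preserving the subgroups defined above and commuting with $\delta$ and \eqref{jump}. We now use $\epsilon_i$, for $i\in\Z/(p-1)\Z$, to denote its idempotents. The map $\beta$ preserves eigenspaces, and $\alpha$ takes $\epsilon_iH$ to $\epsilon_{i-1}V$.

Let $(u,b)_v\in\fp$ be the Hilbert symbol, that is, the local invariant of $u\cup\chi_b$. For $v\nmid p$ with $p\mid v(u)$, let $\{u\}_v$ be the value of $\chi_u$ on the Frobenius at $v$. We normalize signs so that $(u,b)_v=v(b)\{u\}_v$ in this case. A prime $v\nmid p$ is inert in $K$ if and only if $\{\zeta\}_v\ne0$.

\subsection{The class group}

Let $A$ be the class group of $F$ modulo $p$. Set $g_i=\dim\epsilon_iA$ and $g=\max_ig_i$. We have $g_0=g_1=g_{-1}=0$ \cite[Section 6.3]{wash}. The $\mc{O}$-module $\bA=\mc{A}_K/p\mc{A}_K$ is finite by the theorem of Ferrero and Washington \cite{fw}, and $\bA/y\bA\cong A$. Let $E=H^1(G_{F,\{\mf{p}\}},\mu_p)$. By Kummer theory, $\epsilon_1E=\langle\zeta\rangle$, and for $i\ne1$, the dimension $h_i$ of $\epsilon_iE$ is $g_i+1$ if $i$ is even and $g_i$ if $i$ is odd.

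Note that $\bar Y_0$, $\delta$, and $\beta$ depend only on $S$ and not on $a$. Suppose that $S=\{\mf{p}\}\cup S_0$, where the primes in $S_0$ are inert in $K$. We have exact sequences
$$
 0\to\bA\to\bar Y_0\to\fp^{S_0}\to0,
$$
compatible with enlarging $S_0$. The case $S_0=\varnothing$ shows that $\delta E=\bA[y]$. Multiplication by $y$ induces a map $\fp^{S_0}\to\bA/y\bA$. Its kernel is the image of $\bar Y_0[y]=\delta H$, which consists of the vectors
$$
 ((u,\zeta)_v)_v=(-v(u)\{\zeta\}_v)_v,\qquad u\in H.
$$
Every class in $A$ contains a prime that is inert in $K$. We therefore obtain an equivariant injection $A\to\bA/y\bA$, taking the class of $v$ to the image of $\{\zeta\}_v$ times the basis vector at $v$. It is an isomorphism by comparison of dimensions, and we use it to identify the two groups.

Lemma \ref{recursion} takes elements of $\bar P_k$ killed by $y$ as input, but it produces elements of $\bar P_{k+1}$ only modulo $y\bar Y_0$. The next lemma allows us to iterate it. Let $M$ be a finite $\mc{O}$-module. For a subspace $C$ of $M/yM$, let $C^\flat$ be the intersection of the groups $P[y]$ over all submodules $P$ of $M$ whose image contains $C$. Call $C$ {\em leading} if there are $d\ge1$ and a decomposition $M=M'\oplus M''$ such that $M'$ has image $C$, every cyclic factor of $M'$ has length at least $d$, and $y^dM''=0$. The zero subspace is leading.

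\begin{lemma} \label{leading}
If $C$ is leading, then $\dim C^\flat\ge\dim C$. If also $C\ne M/yM$, then there is a hyperplane containing $C$ such that $C+\fp c$ is leading for every $c$ outside it.
\end{lemma}

\begin{proof}
If the image of $P$ contains $C$, then $M=P+M''$ by Nakayama's lemma, so $y^dM\subseteq P$. Since $M'\subseteq P+yM$, we obtain $M'[y]\subseteq y^{d-1}M'\subseteq P$. This proves the first statement.

For the second, write $M''=\mc{O}x\oplus M'''$ with $\mc{O}x$ of maximal length, and take the hyperplane to be the image of $M'\oplus M'''$. Modulo $C$, any $c$ outside it is the image of an element $x'\in M''$ whose coefficient of $x$ is a unit. Then $M''=\mc{O}x'\oplus M'''$, and we may move $\mc{O}x'$ to $M'$.
\end{proof}

The Artin symbol of a prime $v\nmid p$ in $F(E^{1/p})/F$ is the element $u\mapsto\{u\}_v$ of $\Hom(E,\fp)$. There is a surjection $\cl\colon\Hom(E,\fp)\to A$ taking it to the class of $v$, and $\cl$ maps $\Hom(\epsilon_iE,\fp)$ onto $\epsilon_{1-i}A$.

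\begin{lemma} \label{flags}
There are $\phi_1,\phi_2,\ldots\in\Hom(E,\fp)$ with $\phi_j(\zeta)\ne0$, and bases $\rho^i_1,\ldots,\rho^i_{h_i}$ of $\epsilon_iE$ for $i\ne1$, with the following properties.
\begin{enumerate}
\item[a.] We have $\phi_j(\rho_j^i)\ne0$, and $\phi_{j'}(\rho_j^i)=0$ for $j'>j$.
\item[b.] The span $C_j^i$ of $\epsilon_i\cl(\phi_1),\ldots,\epsilon_i\cl(\phi_j)$ is leading for $\epsilon_i\bA$, of dimension $\min(j,g_i)$.
\item[c.] The element $\delta\rho_j^i$ lies in $(C_j^i)^\flat$ if $i$ is odd and in $(C_{j-1}^i)^\flat$ if $i$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\phi_j(\zeta)=1$. We proceed by induction on $j$, treating first the even $i$ and then the odd $i\ne1$. In each case, we choose $\rho_j^i$ and then the restriction of $\phi_j$ to $\epsilon_iE$, which determines $C_j^{1-i}$. In this order, the space in c is known when $\rho_j^i$ is chosen.

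Suppose that $j\le h_i$. By Lemma \ref{leading} and the surjectivity of $\delta\colon\epsilon_iE\to\epsilon_i\bA[y]$, the elements of $\epsilon_iE$ that satisfy c form a space of dimension at least $j$. Choose $\rho_j^i$ in it, independent of its predecessors. The annihilator $\Phi$ of these predecessors in $\Hom(\epsilon_iE,\fp)$ is a complement to the span of the restrictions of $\phi_1,\ldots,\phi_{j-1}$. So $\Phi$ maps onto $\epsilon_{1-i}A/C_{j-1}^{1-i}$. By Lemma \ref{leading}, condition b for $C_j^{1-i}$ holds outside a proper subspace of $\Phi$. So does the condition $\phi_j(\rho_j^i)\ne0$, and $\Phi$ is not a union of two proper subspaces.

If $j>h_i$, take $\phi_j$ to be zero on $\epsilon_iE$. The earlier restrictions already span $\Hom(\epsilon_iE,\fp)$, so $C_j^{1-i}=\epsilon_{1-i}A$.
\end{proof}

\subsection{The choice of primes}

Fix $t\ge\max(1,g)$. We consider products $m=\ell_0\ell_1\cdots\ell_t$ of distinct primes such that
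\begin{itemize}
\item $\ell_0$ is a primitive root modulo $p^2$, and $m^{p-1}\not\equiv1\bmod p^2$;
\item for $j\ge1$, the prime $\ell_j$ splits completely in $F$ and has a factor $v_j$ with Artin symbol $\phi_j$.
\end{itemize}
Let $S_0$ be the set of primes of $F$ dividing $m$. It has $s=2tr+1$ elements, each inert in $K/F$ and totally ramified in $L/K$. The product formula gives $(\zeta,m)_{\mf{p}}\ne0$. Hence the Hilbert symbol at $\mf{p}$ is nondegenerate on the span of the units $\zeta$ and $m$, so no nontrivial class in this span is unramified at $\mf{p}$. The inertia group at $\mf{p}$ thus surjects onto the Frattini quotient of $\Gal(L/F)$, and $\mf{p}$ is totally ramified in $L$.

By Lemma \ref{flags}b, the primes in $S_0$ generate $A$. So the local invariants identify $V$ with $\fp^{S_0}=\bar Y_0/\bA$. The {\em level} of a nonzero vector in $V$ is the largest $j$ such that it has a nonzero coordinate above $\ell_j$. Let $W_j^i$ be the subspace of $\epsilon_iV$ supported above $\ell_0\cdots\ell_j$. Then $W_j^i/W_{j-1}^i$ is one-dimensional for $j\ge1$, and $W_0^i=0$ unless $i=0$.

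\begin{proposition} \label{primes}
There are infinitely many such $m$ for which $\alpha(\ell_j)$ has level $j+1$ for $0\le j<t$ and for which there exist elements $\pi_j^i\in\epsilon_iH$, for all $i$ and $g_i<j\le t$, such that
\begin{enumerate}
\item[a.] $\beta(\pi_j^i)\in W_j^i$ and $(\pi_j^1,m)_{\mf{p}}=0$;
\item[b.] $\alpha(\pi_j^i)$ has level $j$ if $i$ is odd, and level $j+1$ if $i$ is even and $j<t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix ideals $\mf{b}_1,\ldots,\mf{b}_t$ prime to $p$ with Artin symbols $\phi_1,\ldots,\phi_t$. For each $i$ and $j>g_i$, Lemma \ref{flags}b provides exponents $a_l=a_l(i,j)$ and an element $b_j^i\in\epsilon_i(F^\times/F^{\times p})$ whose divisor modulo $p$ is
$$
 \epsilon_i\Big(\mf{b}_j\prod_{l\le g_i}\mf{b}_l^{a_l}\Big).
$$
We take $b_j^0$ to be the inverse of the absolute norm of $\mf{b}_j$. Since $(\zeta,1+p)_{\mf{p}}\ne0$, we may multiply $b_j^1$ by a power of $\zeta$ so that $(b_j^1,1+p)_{\mf{p}}=0$.

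We choose $v_t,v_{t-1},\ldots,v_1$ in this order, in the form $v_j=x_j\mf{b}_j$ with $x_j\equiv1\bmod p^2$. Then $x_j$ is a $p$th power at $\mf{p}$, so $v_j$ has Artin symbol $\phi_j$. We take $\ell_j$ to be split, distinct from the primes already chosen, and prime to the norms of all the $\mf{b}_l$. Every ray class contains infinitely many primes of degree one, so we may prescribe $x_j$ to be any unit modulo $\ell_{j+1}\cdots\ell_t$. That is, we may prescribe the symbols $\{\epsilon_ix_j\}_{v_{j'}}$ for all $i$ and all $j'>j$.

For $j>g_i$, set $z_j^i=b_j^i\cdot\epsilon_ix_j$, and note that $z_j^0=\ell_j^{-1}$ modulo $p$th powers. For $j'>j$, we impose the following conditions.
\begin{enumerate}
\item[(i)] If $j\le g_i$, then $\{\epsilon_ix_j\}_{v_{j'}}=0$.
\item[(ii)] If $j>g_i$, then $\{z_j^i\}_{v_{j'}}$ is nonzero exactly when $i$ is even and $j'=j+1$.
\end{enumerate}
If $j<t$, we also require:
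\begin{enumerate}
\item[(iii)] For odd $i$ with $j+1>g_i$, we have $(z_{j+1}^i,\ell_j\ell_{j+1}\cdots\ell_t)_{v_{j+1}}\ne0$.
\end{enumerate}
The valuation of $z_{j+1}^i$ at $v_{j+1}$ is prime to $p$, so each $i$ in (iii) excludes one value of $\{\ell_j\}_{v_{j+1}}$. Condition (ii) excludes the value $0$. At most $r+1<p$ values are excluded, so all three conditions can be met.

Finally, we choose $\ell_0$ by Dirichlet's theorem so that (iii) holds for $j=0$ and $\{\ell_0\}_{v_{j'}}$ is nonzero exactly when $j'=1$. The two conditions modulo $p^2$ can be imposed as well: we fix a primitive root modulo $p$, and they exclude at most two of its $p$ lifts. There are infinitely many choices of $\ell_0$.

Set $\pi_j^i=z_j^i\prod_{l\le g_i}(\epsilon_ix_l)^{a_l}$. Its divisor modulo $p$ is $\epsilon_i(v_j\prod_lv_l^{a_l})$, so it lies in $H$ and $\beta(\pi_j^i)\in W_j^i$. At $\mf{p}$ and up to $p$th powers, $\pi_j^1$ equals $b_j^1$ and $m$ is a power of $1+p$. This proves a.

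By (i), $\pi_j^i/z_j^i$ is a $p$th power at $v_{j'}$ for $j'\ge j$. So the coordinate of $\alpha(\pi_j^i)$ at $v_{j'}$ for $j'>j$ is the symbol in (ii). For odd $i$, its coordinate at $v_j$ is nonzero by (iii) for $j-1$, as $\ell_0,\ldots,\ell_{j-2}$ are $p$th powers at $v_j$. The coordinates of an eigenvector above $\ell_{j'}$ all vanish if one does, so b follows. The statement on $\alpha(\ell_j)$ is the case $i=0$, together with the choice of $\ell_0$.
\end{proof}

For the rest of the paper, we fix such an $m$ and set $n=2t$, so that $s=nr+1$.

\begin{proposition} \label{growth}
For $1\le k\le n$, the space $V_k$ has dimension at least $kr+1$. If equality holds for all such $k$, then $\epsilon_{-k}(V_k/V_{k-1})$ is one-dimensional. Furthermore, $\bar P_k$ contains $\epsilon_i\bA$ if $k\ge2g_i$, and also if $i$ is odd and $k\ge2g_i-1$.
\end{proposition}

\begin{proof}
For $j>g_i$, set $u_j^i=\pi_j^i$. For odd $i$ and $1\le j\le g_i$, set $u_j^i=\rho_j^i$. For even $i$ and $0\le j\le g_i$, set $u_j^i=\rho_{j+1}^i$. By Lemma \ref{flags}a and Proposition \ref{primes}, $\alpha(u_j^i)$ has level $j$ if $i$ is odd, and level $j+1$ if $i$ is even and $j<t$. We claim that
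\begin{equation} \label{step}
 W_j^i\subseteq V_k\quad\Longrightarrow\quad\alpha(u_j^i)\in V_{k+1}.
\end{equation}
Indeed, the submodule $y\epsilon_i\bar P_k$ of $\epsilon_i\bA$ then has image in $A$ containing $C_j^i$. If $j\le g_i$, it contains $\delta u_j^i$ by Lemma \ref{flags}c. If $j\ge g_i$, it is all of $\epsilon_i\bA$ by Nakayama's lemma. For $j>g_i$, this and $\beta(u_j^i)\in V_k$ give $\delta u_j^i\in\bar P_k$ as well. The claim follows from Lemma \ref{recursion}.

We show by induction that $W_j^i\subseteq V_{2j-1}$ for all odd $i$ and $1\le j\le t$. For even $i$, we have $\delta u_0^i=0$, so $\alpha(u_0^i)\in V_1$. This is the case $j=1$. Given the statement up to $j$, \eqref{step} shows that $V_{2j}$ contains $\alpha(u_1^i),\ldots,\alpha(u_j^i)$ for odd $i$. Hence $W_j^i\subseteq V_{2j}$ for even $i\ne0$. Suppose that $j<t$. For these $i$, \eqref{step} gives a vector of level $j+1$ in $\epsilon_{i-1}V_{2j+1}$. For $i=0$, write the vector $\alpha(u_j^1)\in\epsilon_0V_{2j}$ of level $j$ as $\beta(u)$, where $u=\ell_0^{e_0}\cdots\ell_j^{e_j}$ and $p\nmid e_j$. Since $\epsilon_0\bA=0$, we have $\delta u\in\bar P_{2j}$. So $\alpha(u)$ lies in $\epsilon_{-1}V_{2j+1}$, and it has level $j+1$. This completes the induction. With the first paragraph, it also proves the last assertion.

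At the $k$th step, we have found one new vector of $V_k$ in each of the $r$ eigenspaces with the parity of $k$. These vectors are independent by their levels. In addition, $\delta\zeta=0$ because $\epsilon_1\bA=0$, so $\alpha(\zeta)\in\epsilon_0V_1$. The coordinates of any $\alpha(u)$ sum to $-(u,m)_{\mf{p}}$, which vanishes for $u=u_j^1$ but not for $u=\zeta$. Thus $\alpha(\zeta)$ is independent of the other vectors. This proves the first two assertions.
\end{proof}

\subsection{The graded pieces}

We can now prove parts b and c of Theorem C. Set $c_p=1+2g\dim\bA$.

\begin{theorem} \label{allp}
The $\zp$-module $\mc{Z}_L$ is finitely generated, and
$$
 r\binom n2\le\rank\mc{Z}_L\le r\binom n2+c_p.
$$
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{lower}. For the upper bound, we have
\begin{equation} \label{dimension}
 \dim\gr^k\bar Y=\dim V/V_k+\dim\bA/(\bA\cap\bar P_k).
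\end{equation}
By Proposition \ref{growth}, the first term is at most $(n-k)r$ for $1\le k\le n$, and the second vanishes for $k\ge2g$. Hence $\gr^n\bar Y=0$, so $T^n\bar Y=0$ and $\dim\bar Y\le s+r\binom n2+c_p-1$. By Nakayama's lemma, $Y$ is generated over $\zp$ by this many elements. Now $Y/\mc{A}_L\cong\zp^s$ by \eqref{brauer}. Primes not above $p$ split completely in every unramified pro-$p$ extension of $L$, and $L$ has one prime above $p$. So the kernel of $\mc{Z}_L\to\mc{A}_L$ is procyclic, and the result follows.
\end{proof}

\begin{theorem} \label{exact}
Suppose that $p$ does not divide the class number of the maximal real subfield of $F$. Then the conclusions of Theorem C, part c, hold for $m$, and as a $\zp$-module,
$$
 \mc{Z}_L\cong\zp^{\lambda+r\binom n2}\oplus\zp/p^nn!\,\zp.
$$
\end{theorem}

\begin{proof}
The hypothesis implies that $g_i=0$ for even $i$, that $g_i\le1$ for odd $i$, and that $\mc{A}_K\cong\zp^\lambda$ \cite[Chapter 10]{wash}. In particular, every $t\ge1$ is allowed, and $\bA\subseteq\bar P_1$.

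We first determine $\mc{A}_L$. For $k\le n$, equation \eqref{dimension} and Propositions \ref{growth} and \ref{lower} give
$$
 \dim\bar Y/T^{k+1}\bar Y\le\lambda+s+\sum_{j=1}^k(n-j)r\le\rank Y/T^{k+1}Y.
$$
So equality holds throughout, and $Y/T^{k+1}Y$ is $\zp$-free. For $1\le k\le n$, it follows that $Y_0/P_k$ is free of rank $(n-k)r$, with reduction $V/V_k$ modulo $p$. The bound on $e(Y_0/P_k)$ in Proposition \ref{lower} then shows that $\Gamma$ acts trivially on it. Since $S_0$ generates $A$, we have $Y_0/yY_0=H^2(G_{F,S},\zp(1))=\zp^{S_0}$. Hence $\mc{A}_K=yY_0\subseteq P_1$.

By \eqref{brauer}, $\mc{A}_L$ is the inverse image of $\mc{A}_K$ in $Y$. Therefore $T\mc{A}_L=T^2Y$. We conclude that $\gr^0\mc{A}_L$ is free of rank $\lambda+(n-1)r$, and that $\gr^{k-1}\mc{A}_L=\gr^kY$ is free of rank $(n-k)r$ for $2\le k\le n$. In particular, $T^{n-1}\mc{A}_L=0$. We also see that $\mc{Q}^{(k)}=T^k\mc{A}_L/T^{k+1}Y$ vanishes for $k\ge1$.

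Next, we find the groups $\epsilon_0\mc{U}_k$. The module $\epsilon_0\mc{U}$ is free of rank one over $\Lambda$, generated by the projection of the norm compatible sequence $(1-\zeta_{p^j})_j$. The valuation at the prime above $p$ is a surjection $\val\colon\mc{U}\to\zp$ that factors through the coinvariants of $\epsilon_0\mc{U}$. For $1\le k\le n$, Proposition \ref{growth} and the above show that $\epsilon_{-k}(P_k/P_{k-1})$ is isomorphic to $\zp$ with trivial $\Gamma$-action. (For $k=1$, we use that $\epsilon_{-1}\mc{A}_K=0$.) Let $q$ be the value of the cyclotomic character on $\gamma$, a generator of $1+p\zp$. By \eqref{jump} and induction,
$$
 \epsilon_0\mc{U}_{k+1}=(\gamma-q)(\gamma-q^2)\cdots(\gamma-q^k)\,\epsilon_0\mc{U}.
$$
Since $(1-q^j)\zp=jp\zp$, we obtain
\begin{equation} \label{valuation}
 \val(\mc{U}_{k+1})=p^kk!\,\zp.
\end{equation}

Finally, we compare the local conditions of Section \ref{iwasawa} for the two modules. For $\mc{A}_L$, we have $\mc{W}=H^1_l(K,\Omega(1))$. For $\mc{Z}_L$, we may take $\Sigma$ to consist of the primes above $S_0$, which gives the kernel of the valuation $\mc{W}\to\zp$ at the prime above $p$. As $\mf{p}$ is totally ramified in $L$, this valuation is surjective and is preserved by the norm to $K$. Let $\mc{K}_k$ be the kernel of $\mc{Z}_L/T^k\mc{Z}_L\to\mc{A}_L/T^k\mc{A}_L$, and suppose that $1\le k\le n$. By \eqref{HS}, $\mc{K}_k$ is the quotient of $\zp$ by the valuations of those $u\in\mc{W}$ that vanish in $H^2_c(K,\Omega_k(1))$. These are the $u$ that reduce modulo $T^k$ to $\loc f$ for some $f\in H^1(K,\Omega_k(1))$. So $\mc{K}_k=\zp/\val(\mc{U}')$, where $\mc{U}'\subseteq\mc{U}_k$ consists of the reductions of those $f$ for which $\loc f$ lifts to $\mc{W}$.

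The obstruction to such a lift lies in $H^2_l(K,\Omega(1))$. This group maps isomorphically to $H^2_l(K,\zp(1))$, since each prime in $S_K$ has only one prime of $L$ above it. Thus the obstruction is $\loc\Psi_k(f)$, and it vanishes if and only if $\Psi_k(f)\in\mc{A}_K$. By \eqref{jump}, the group $\mc{U}'$ contains $\mc{U}_{k+1}$, and the quotient embeds in $((\mc{A}_K+P_{k-1})/P_{k-1})(k)$. The latter is zero if $k\ge2$ and has trivial $\epsilon_0$-part if $k=1$. By \eqref{valuation},
$$
 \mc{K}_k\cong\zp/p^kk!\,\zp.
$$
The maps $\mc{K}_k\to\mc{K}_{k-1}$ are the natural surjections, so the snake lemma gives exact sequences
$$
 0\to\zp/kp\zp\to\gr^{k-1}\mc{Z}_L\to\gr^{k-1}\mc{A}_L\to0.
$$
They split over $\zp$ because the right-hand terms are free. The kernel of $\mc{Z}_L\to\mc{A}_L$ is killed by $T$, so $T^n\mc{Z}_L=0$ and this kernel is $\mc{K}_n$. As $\mc{A}_L$ is free of rank $\lambda+r\binom n2$, the proof is complete.
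\end{proof}

\begin{remark}
For $p=3$ and $t=1$, the product formula gives $(z_1^1,\ell_1)_{v_1}=0$, so condition (iii) says only that $\ell_0$ is not a cube modulo $\ell_1$. The conditions on $\ell_1$ are that $\ell_1\equiv4,7\bmod9$ and that $3$ is not a cube modulo $\ell_1$. We may take $\ell_1=7$ and $\ell_0=2$. For $L=\Q(\mu_{3^\infty},14^{1/3^\infty})$, we find that $\mc{Z}_L\cong\Z_3\oplus\Z/9\Z$, although $\mc{Z}_K=0$.
\end{remark}

\begin{thebibliography}{LLSWW}

\bibitem[FW]{fw} B. Ferrero and L. Washington, The Iwasawa invariant $\mu_p$ vanishes for abelian number fields, {\em Ann. of Math.} {\bf 109} (1979), 377--395.

\bibitem[Gu]{gug} V. K. A. M. Gugenheim, On the chain-complex of a fibration, {\em Illinois J. Math.} {\bf 16} (1972), 398--414.

\bibitem[HS]{hs} Y. Hachimori and R. Sharifi, On the failure of pseudo-nullity of Iwasawa modules, {\em J. Algebraic Geom.} {\bf 14} (2005), 567--591.

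\bibitem[HHO]{hho} W. Hart, D. Harvey, and W. Ong, Irregular primes to two billion, {\em Math. Comp.} {\bf 86} (2017), 3031--3049.

\bibitem[HMM]{hmm} J. Hillman, D. Matei, and M. Morishita, Pro-$p$ link groups and $p$-homology groups, in {\em Primes and knots}, Contemp. Math. {\bf 416}, Amer. Math. Soc., 2006, 121--136.

\bibitem[LLSWW]{llsww} Y. H. J. Lam, Y. Liu, R. Sharifi, P. Wake, and J. Wang, Generalized Bockstein maps and Massey products, {\em Forum Math. Sigma} {\bf 11} (2023), e5.

\bibitem[LOXZ]{loxz} J. Li, Y. Ouyang, Y. Xu, and S. Zhang, $\ell$-Class groups of fields in Kummer towers, arXiv:1905.04966.

\bibitem[Li]{lim} M. F. Lim, Poitou-Tate duality over extensions of global fields, {\em J. Number Theory} {\bf 132} (2012), 2636--2672.

\bibitem[Ma]{may} J. P. May, Matric Massey products, {\em J. Algebra} {\bf 12} (1969), 533--568.

\bibitem[Ne]{nek} J. Nekov\'a\v{r}, Selmer complexes, {\em Ast\'erisque} {\bf 310} (2006).

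\bibitem[NSW]{nsw} J. Neukirch, A. Schmidt, and K. Wingberg, {\em Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Sh1]{sh} R. Sharifi, Massey products and ideal class groups, {\em J. reine angew. Math.} {\bf 603} (2007), 1--33.

\bibitem[Sh2]{sh-rec} R. Sharifi, Reciprocity maps with restricted ramification, {\em Trans. Amer. Math. Soc.} {\bf 375} (2022), 5361--5392.

\bibitem[Ve]{ven} O. Venjakob, A non-commutative Weierstrass preparation theorem and applications to Iwasawa theory, {\em J. reine angew. Math.} {\bf 559} (2003), 153--191.

\bibitem[Wa]{wash} L. Washington, {\em Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
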